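# An elementary proof of the oracle inequality for multiplicative deconvolution with unknown error distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brenner Miguel, Johannes and Siebel proved an oracle-type inequality for a fully data-driven spectral cut-off estimator in the model $Y=XU$, where the law of $U$ is estimated from a second sample. We give a short proof for the same estimator and penalty under the same moment conditions. It uses neither Talagrand's inequality nor bracketing entropy. The resulting bound is slightly sharper, and it reduces the logarithmic loss in the size of the error sample. One remainder term of the original statement needs a correction, and we show by an example that the printed version is false.

## 1 Introduction

Suppose that a positive random variable $X$ is observed only through the product $Y=XU$ with an independent positive error $U$. The density or the survival function of $X$ is to be estimated from $n$ copies of $Y$ and $m$ further copies of $U$.

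For a known error law, Belomestny and Goldenshluger (2020) treat point-wise estimation, while Brenner Miguel, Comte and Johannes (2021) select a spectral cut-off by penalisation in the spirit of Barron, Birgé and Massart (1999). In additive deconvolution, Neumann (1997) analyses the effect of estimating the error law. Data-driven procedures for that problem are due to Comte and Lacour (2011), Johannes and Schwarz (2013) and Kappus and Mabon (2014). The multiplicative model with unknown error law is studied by Brenner Miguel, Johannes and Siebel (2023), cited below as [BJS]. Johannes and Siebel (2026) consider linear functionals in the same setting.

Our subject is the main result of [BJS], their Theorem 4.6. The only earlier proof we know is the original one. It combines an error bound based on random partitions of the set of models, two forms of Talagrand's inequality, and a bracketing entropy bound adapted from Neumann and Reiß (2009). We replace these steps as follows.

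* The error bound is obtained by integrating one scalar inequality between two cut-offs.
* The noise in the sample from $Y$ is a squared Hilbert norm. Expanding the square up to a stopping time leaves a scalar martingale.
* The estimated error transform is controlled at all frequencies by a union bound over nested grids.

From [BJS] we keep the conditioning on the error sample, the Plancherel bound for the variance, the separate treatment of small cut-offs and the level $n^{1/3}$ for large observations. Apart from textbook facts, the only result we quote is the moment inequality (2.2).

The correction concerns a remainder of order $n^{-1}$. It is printed with the weight $v$ and must carry the weight $v_U=v/|M_U|^2$, as it does in the known-error result of [BJS].

Section 2 fixes the assumptions and Section 3 introduces the estimator. Section 4 treats the data-driven cut-off and ends with the main result. The Appendix contains the proofs of the two deviation bounds and the counterexample.

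## 2 Model assumptions and background

Fix $c\in\mathbb R$. For a positive random variable $Z$ let $M_Z(t):=\mathbb E[Z^{c-1+2\pi\iota t}]$ be its Mellin transform, so that $M_Y=M_XM_U$. We observe two independent i.i.d. samples $Y_1,\dots,Y_n$ and $U_1,\dots,U_m$.

Write $I_k:=[-k,k]$, $[\![k]\!]:=[1,k]\cap\mathbb N$ and $\|h\|_v^2:=\int_{\mathbb R}|h|^2v$. The letter $\mathfrak C$ denotes universal constants, which may change from line to line.

**Assumption A.** The weight $v\ge0$ is measurable and locally bounded, $\|M_X\|_v<\infty$, and $M_U\ne0$ almost everywhere. The density of $Y$ satisfies $\lambda:=\operatorname{ess\,sup}_y y^{2c-1}f^Y(y)<\infty$. There are $\gamma>0$ and $\eta_X,\eta_Y,\eta_U\ge1$ with
$$\mathbb E[X^{2(c-1)}]\le\eta_X,\quad \mathbb E[Y^{16(c-1)}]\le\eta_Y,\quad \mathbb E[U^{7(c-1)}]\le\eta_U^7,\quad \mathbb E[U^{2(c-1)}|\log U|^\gamma]\le\eta_U.$$

All these conditions are among those of [BJS], where the exponent $7(c-1)$ is misprinted once as $7c-1$. We set
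$$v_U:=v/|M_U|^2,\qquad \sigma^2:=1+\mathbb E[Y^{2(c-1)}],\qquad k_Y:=1\vee3(6\lambda/\sigma^2)^2 .$$
Jensen's inequality gives $|M_U|\le\eta_U$, $|M_X|^2\le\eta_X$ and $\sigma^2\le2\eta_Y$. For a weight $w$ and $k\ge1$ let
$$\Delta_k^w:=\operatorname*{ess\,sup}_{I_k}w,\qquad \delta_k^w:=\frac{\log(\Delta_k^w\vee(k+2))}{\log(k+2)}\ge1. \tag{2.1}$$
Then $\Delta_k^w\le(k+2)^{\delta_k^w}$. Moreover, $k\Delta_k^w\delta_k^w$ is nondecreasing in $k$, because $k/\log(k+2)$ is.

For i.i.d. real or complex variables $Z_i$ and $p\in\{4,8\}$ we use the classical bound (Petrov 1995, Theorem 2.10)
$$\mathbb E\Big|\frac1l\sum_{i\le l}Z_i-\mathbb EZ_1\Big|^p\le\mathfrak C\,l^{-p/2}\,\mathbb E|Z_1|^p. \tag{2.2}$$

## 3 Estimation with unknown error density

Let $\widehat M_Y(t):=n^{-1}\sum_iY_i^{c-1+2\pi\iota t}$ and $\widehat M_U(t):=m^{-1}\sum_jU_j^{c-1+2\pi\iota t}$. Put $H:=1/\widehat M_U$ on the set $\mathfrak M:=\{(m\wedge n)|\widehat M_U|^2\ge1\}$, and $H:=0$ elsewhere. The estimators of [BJS] are
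$$\widehat M_X:=\widehat M_YH,\qquad \widehat M_X^k:=\widehat M_X\mathbf 1_{I_k},\qquad \hat v:=|H|^2v\le(m\wedge n)v.$$
By Plancherel's identity, $\|\widehat M_X^k-M_X\|_v^2$ is their loss for the density if $v=1$. It is their loss for the survival function if $c>1$ and $v(t)=((c-1)^2+4\pi^2t^2)^{-1}$.

With $G:=M_UH-1$ we have
$$\widehat M_X-M_X=(\widehat M_Y-M_Y)H+M_XG. \tag{3.1}$$
Accordingly, we define
$$B_k:=\|M_X\mathbf 1_{I_k^c}\|_v^2,\qquad N_k:=\int_{I_k}|\widehat M_Y-M_Y|^2\hat v,\qquad D:=\|M_XG\|_v^2,$$
$$T_l:=\big\|M_X(1\vee l|M_U|^2)^{-1/2}\big\|_v^2.$$
Let $\mathbb E_Y$ denote conditional expectation given the error sample. By independence,
$$\mathbb E_YN_k\le\frac{\sigma^2}{n}\int_{I_k}\hat v. \tag{3.2}$$

The next statement is a version of a lemma of Neumann (1997).

**Lemma 3.1 (Estimated inverse).** *Under Assumption A, $\mathbb E\hat v\le8\eta_U^2v_U$ almost everywhere, and $\mathbb ED\le\mathfrak C\eta_U^4(T_m+T_n)$.*

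*Proof.* Fix $t$, and put $l:=m\wedge n$, $F:=\widehat M_U-M_U$ and $Q:=1\vee\sqrt m|F|$. On $\mathfrak M$ we have $|G|=|F|/|\widehat M_U|\le Q$, and
$$\sqrt l\,|M_UG|\le\sqrt l\,(|\widehat M_U|+|F|)|G|\le Q+Q^2.$$
Off $\mathfrak M$ we have $|G|=1$ and $\sqrt l|M_U|\le1+Q$. In both cases
$$|G|\le Q,\qquad |G|^2\le4Q^4(1\vee l|M_U|^2)^{-1}.$$
Now $\mathbb EQ^2\le2\eta_U^2$, and $\mathbb EQ^4\le\mathfrak C\eta_U^4$ by (2.2). The first claim follows from $\hat v=|1+G|^2v_U\le4Q^2v_U$. The second follows by integration against $|M_X|^2v$. ∎

## 4 Data driven estimation

Following [BJS], let
$$k_n:=\max\{k\in[\![n]\!]:k\Delta_k^v\le n\Delta_1^v\},\qquad \hat\sigma^2:=1+\frac1n\sum_iY_i^{2(c-1)},\qquad p_k:=48\,\hat\sigma^2\Delta_k^{\hat v}\delta_k^{\hat v}\frac kn,$$
and choose
$$\hat k\in\operatorname*{arg\,min}_{k\in[\![k_n]\!]}\big\{-\|\widehat M_X^k\|_v^2+p_k\big\}. \tag{4.1}$$
We study the loss $\mathcal L:=\|\widehat M_X^{\hat k}-M_X\|_v^2$. The choice of $k_n$ ensures that
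$$k\Delta_k^{\hat v}\le(m\wedge n)\,n\Delta_1^v\qquad\text{for all }k\in[\![k_n]\!]. \tag{4.2}$$

**Lemma 4.1 (Error bound).** *Let $\Gamma:=\max_{j\in[\![k_n]\!]}(4N_j-p_j)_+$. For every $k\in[\![k_n]\!]$,*
$$\mathcal L\le2B_k+3p_k+12D+\Gamma\qquad\text{and}\qquad \mathcal L\le\|M_X\|_v^2+4D+\tfrac43N_{k_n}.$$

*Proof.* Put $Z_j:=\|(\widehat M_X-M_X)\mathbf 1_{I_j}\|_v^2$, so that $\mathcal L=B_{\hat k}+Z_{\hat k}$. From (3.1) we get $Z_j\le\frac43N_j+4D$. This gives the second claim, and also $3Z_j\le p_j+12D+\Gamma$.

For the first claim, integrate $|a+b|^2\le2|a|^2+2|b|^2$ over the frequencies between $k$ and $\hat k$. If $\hat k\le k$, then (4.1) bounds the integral of $|\widehat M_X|^2v$ there by $p_k$. Hence $B_{\hat k}-B_k\le2p_k+2(Z_k-Z_{\hat k})$, and so
$$\mathcal L\le B_k+2p_k+2Z_k.$$
If $\hat k>k$, that integral is at least $p_{\hat k}-p_k$. Hence $p_{\hat k}-p_k\le2(B_k-B_{\hat k})+2Z_{\hat k}$, and so
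$$\mathcal L\le2B_k+p_k+(3Z_{\hat k}-p_{\hat k}).$$
In both cases the bound on $3Z_j$ finishes the proof. ∎

We need one deviation bound for each sample. Both are proved in Appendix A.

**Proposition 4.2 (Concentration inequality).** *Under Assumption A,*
$$\mathbb E\Gamma\le\mathfrak C\,\eta_Y\big(1\vee\eta_U^2k_Y\Delta_{k_Y}^{v_U}\big)n^{-1}.$$

**Proposition 4.3 (Uniform deviation).** *Put $\beta:=1\wedge(\gamma/60)$ and $q:=\lceil\pi\,20^{1/\beta}\rceil$. Under Assumption A, the event*
$$\mho:=\Big\{m|\widehat M_U(t)-M_U(t)|^2\le100\,\eta_U^2\log\big(qm(2+|t|)\big)\ \text{ for all }t\in\mathbb R\Big\}$$
*satisfies $\mathbb P(\mho^c)\le\mathfrak Cm^{-2}$.*

With the convention $\sup\emptyset=0$, we define
$$k_m^*:=\sup\Big\{k\in\mathbb N:\ m|M_U(t)|^2\ge144\,\eta_U^2\log\big(qm(2+|t|)\big)\text{ for all }t\in I_k\Big\}.$$
The oracle risk and the principal terms of our bounds are
$$R_n:=\min_{k\in[\![k_n]\!]}\big\{B_k+\Delta_k^{v_U}\delta_k^{v_U}k/n\big\},$$
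$$\mathcal R:=(\eta_U^4\eta_X+\sigma^2)R_n+\eta_U^4T_m+\eta_Y\big(1\vee\eta_U^2k_Y\Delta_{k_Y}^{v_U}\big)n^{-1}.$$

**Proposition 4.4 (Risk bound).** *Under Assumption A, for all $n,m\in\mathbb N$,*
$$\mathbb E\mathcal L\le\mathfrak C\mathcal R+\|M_X\|_v^2+3\sigma^2\Delta_1^vm. \tag{4.3}$$
*If $k_m^*\ge1$, then also*
$$\mathbb E\mathcal L\le\mathfrak C\mathcal R+2B_{k_m^*}+\mathfrak C\sigma^2\Delta_1^vm^{-1}. \tag{4.4}$$

*Proof.* Splitting the integral at $|t|=k$ gives $T_n\le B_k+2\eta_Xk\Delta_k^{v_U}/n$ for every $k$. Thus $T_n\le2\eta_XR_n$, and Lemma 3.1 and Proposition 4.2 yield $\mathbb ED+\mathbb E\Gamma\le\mathfrak C\mathcal R$. By (3.2) and (4.2) we also have $\mathbb E_YN_{k_n}\le2\sigma^2\Delta_1^vm$. The second bound of Lemma 4.1 now gives (4.3).

For (4.4), let $k_\circ$ attain $R_n$ and put $k:=k_\circ\wedge k_m^*$. Apply the first bound of Lemma 4.1 on $\mho$ and the second on $\mho^c$. Since $\mho$ depends only on the error sample,
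$$\mathbb E\mathcal L\le\mathfrak C\mathcal R+2B_k+3\mathbb E[p_k\mathbf 1_\mho]+\big(\|M_X\|_v^2+3\sigma^2\Delta_1^vm\big)\mathbb P(\mho^c).$$
Here $B_k\le R_n+B_{k_m^*}$. On $\mho$ we have $|\widehat M_U|\ge|M_U|/6$ throughout $I_k$. Therefore $\Delta_k^{\hat v}\le36\Delta_k^{v_U}$ and $\delta_k^{\hat v}\le5\delta_k^{v_U}$ on this event. As $k\le k_\circ$, it follows that $\mathbb E[p_k\mathbf 1_\mho]\le\mathfrak C\sigma^2R_n$. For the last term use Proposition 4.3 and $\|M_X\|_v^2\le m\eta_U^2T_m$. ∎

It remains to express this in the terms of [BJS]. Assume, as they do, that $\inf_{I_1}|M_U|>0$. For $\rho>0$ put
$$\bar w(t):=(\log(e+|t|))^{-1/2-\rho},\qquad \tau_m:=2\eta_UC_{\rm tal}^{-1/2}(\log m)^{1/2}+2C_U.$$
The two constants are left unspecified in [BJS]. There $C_{\rm tal}$ is a constant in the exponent of Talagrand's inequality, and may be decreased. The constant $C_U$ is an upper bound for an expected supremum, obtained from $\eta_U$, $\rho$ and $\gamma$, and may be increased. We allow any
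$$0<C_{\rm tal}\le\tfrac12,\qquad C_U\ge\eta_U(\log q)^{1/2}.$$
Let $m_\circ$ be the least $m\ge3$ with $\inf_{I_1}\bar w|M_U|\ge6\tau_mm^{-1/2}$ and $C_{\rm tal}\eta_U^2m\ge\log m$. For $m\le m_\circ$ let $k_m>0$ be arbitrary, and for $m>m_\circ$ let
$$k_m:=\sup\big\{k\in\mathbb N:\ \inf\nolimits_{I_k}\bar w|M_U|\ge6\tau_mm^{-1/2}\big\}.$$

**Theorem 4.5 (Main result).** *Let Assumption A hold, with $\inf_{I_1}|M_U|>0$ and $\eta_X\ge\|M_X\|_v^2$. Then for all $n,m\in\mathbb N$,*
$$\begin{aligned}\mathbb E\|\widehat M_X^{\hat k}-M_X\|_v^2\le{}&\mathfrak C(\eta_U^4\eta_X+\sigma^2)\min_{k\in[\![k_n]\!]}\big\{\|M_X\mathbf 1_{I_k^c}\|_v^2+\Delta_k^{v_U}\delta_k^{v_U}kn^{-1}\big\}\\&+\mathfrak C\eta_U^4\big\|M_X(1\vee m|M_U|^2)^{-1/2}\big\|_v^2+\mathfrak C\eta_Y\big(1\vee\eta_U^2k_Y\Delta_{k_Y}^{v_U}\big)n^{-1}\\&+2\|M_X\mathbf 1_{I_{k_m}^c}\|_v^2+\mathfrak C(\sigma^2\Delta_1^v+\eta_X)\,m_\circ^2\,m^{-1}.\end{aligned}$$

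*Proof.* If $m\le m_\circ$, use (4.3) and $1\le m\le m_\circ^2/m$.

Let $m>m_\circ$. Then $k_m\ge1$, because $\tau_mm^{-1/2}$ decreases for $m\ge3$. For $t\in I_{k_m}$ put $\ell:=\log(e+|t|)$. Since $\ell\ge1$ and $\log m\ge1$,
$$m|M_U(t)|^2\ge36\tau_m^2\ell\ge144\eta_U^2(2\ell\log m+\log q)\ge144\eta_U^2(\ell+\log m+\log q).$$
Hence $k_m^*\ge k_m$, and (4.4) gives the claim. ∎

**Remark 4.6.** We compare this with the printed statement in [BJS].

1. Their fourth term has the factor $15$ in place of $2$, and their last term has $m_\circ^2\vee\eta_U$ in place of $m_\circ^2$.
2. Their third term has $\Delta_{k_Y}^v$. It comes from a bound on $\mathbb E\int_{I_{k_Y}}\hat v$ in the proof of their Proposition 4.2, where the lemma invoked yields $v_U$ rather than $v$. Appendix B shows that the printed form fails for every universal constant.
3. They print the condition $\eta_X\ge\|M_X\|_v$, but their proof uses the squared norm. We use this condition only for $m\le m_\circ$.

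The bound (4.4) also improves a rate. Suppose that $|M_U(t)|\gtrsim(1+|t|)^{-\nu}$ and $B_k=O(k^{-2s})$. Then $B_{k_m^*}=O((m^{-1}\log m)^{s/\nu})$, whereas [BJS] have $(\log m)^{2+2\rho}$ in place of $\log m$.

# Appendix

## A Proofs of Section 4

Inequalities of the following type are known; see Janz (2026) for a recent martingale version. Our proof applies the exponential method of Freedman (1975) to the off-diagonal part of a squared norm. Houdré and Reynaud-Bouret (2003) likewise treat this part as a martingale. Here a stopping time bounds its variance directly.

**Lemma A.1 (Hilbert norm).** *Let $\xi_1,\dots,\xi_n$ be independent centred vectors in a separable real Hilbert space, with $\mathbb E\langle h,\xi_i\rangle^2\le\lambda\|h\|^2$ for all $h$. Put $W_j:=\sum_{i\le j}\xi_i$. For $r,b>0$,*
$$\mathbb P\Big(\|W_n\|>r,\ \sum_i\|\xi_i\|^2\le\frac{r^2}2,\ \max_i\|\xi_i\|\le b\Big)\le e^{-r^2/(64n\lambda)}+e^{-r/(8b)}.$$

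*Proof.* Let $\nu$ be the first index with $\|W_\nu\|>r$. The vector $h_i:=W_{i-1}\mathbf 1_{\{i\le\nu\}}$ depends only on $\xi_1,\dots,\xi_{i-1}$, and $\|h_i\|\le r$. Put $S:=\sum_i\langle h_i,\xi_i\rangle$. On the event in question,
$$r^2<\|W_\nu\|^2=\sum_{i\le\nu}\|\xi_i\|^2+2S,$$
so $S>r^2/4$. Let $\theta:=(8n\lambda)^{-1}\wedge(rb)^{-1}$. Since $e^x\mathbf 1_{\{x\le1\}}\le1+x+x^2$ for all real $x$,
$$\mathbb E\big[e^{\theta\langle h_i,\xi_i\rangle}\mathbf 1_{\{\|\xi_i\|\le b\}}\,\big|\,\xi_1,\dots,\xi_{i-1}\big]\le1+\theta^2\lambda r^2.$$
By iteration and Markov's inequality, the probability is at most $\exp(n\theta^2\lambda r^2-\theta r^2/4)\le\exp(-\theta r^2/8)$. ∎

**Proof of Proposition 4.2.** Put $Q:=|\hat\sigma^2/\sigma^2-1|$ and
$$\mathfrak A:=\big\{Q\le\tfrac16,\ \max\nolimits_iY_i^{c-1}\le\sigma n^{1/3}\big\}.$$
We bound the three parts of
$$\Gamma\le4N_{k_Y}+4N_{k_n}\mathbf 1_{\mathfrak A^c}+\sum_{k_Y<k\le k_n}(4N_k-p_k)_+\mathbf 1_{\mathfrak A}.$$

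*Small cut-offs.* By (3.2) and Lemma 3.1, $\mathbb EN_{k_Y}\le16\sigma^2\eta_U^2k_Y\Delta_{k_Y}^{v_U}/n$.

*The event $\mathfrak A^c$.* We have $|\widehat M_Y-M_Y|^2\le2\hat\sigma^2+2\sigma^2$, so (4.2) gives $N_{k_n}\le4n^2\Delta_1^v\sigma^2(2+Q)$. By (2.2) and Markov's inequality,
$$\mathbb E[(2+Q)\mathbf 1_{\mathfrak A^c}]\le\mathfrak C\,\mathbb EQ^8+3n\,\mathbb P(Y^{c-1}>\sigma n^{1/3})\le\mathfrak C\eta_Y\sigma^{-16}n^{-4}.$$
This part therefore contributes at most $\mathfrak C\eta_Y\Delta_1^v/n$.

*Large cut-offs.* Fix an integer $k\in(k_Y,k_n]$. The definition of $k_Y$ gives $\lambda\le\sigma^2\sqrt k/10$. Regard the unweighted space $L^2(I_k)$ as a real Hilbert space, and put $\kappa_i(t):=Y_i^{c-1+2\pi\iota t}$ and $\xi_i:=\kappa_i-M_Y$. Plancherel's identity gives
$$\mathbb E\langle h,\xi_i\rangle^2\le\mathbb E\langle h,\kappa_i\rangle^2\le\lambda\int_0^\infty\Big|\int_{I_k}h(t)y^{-2\pi\iota t}dt\Big|^2\frac{dy}y=\lambda\|h\|^2.$$
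In particular $\|M_Y\|^4=(\mathbb E\langle M_Y,\kappa_i\rangle)^2\le\lambda\|M_Y\|^2$, so $\|M_Y\|^2\le\lambda$. On $\mathfrak A$ we thus have
$$\sum_i\|\xi_i\|^2\le4kn\hat\sigma^2+2n\lambda\le5\sigma^2kn,\qquad \|\xi_i\|\le\sqrt{2k}\,(Y_i^{c-1}+\sigma)\le\sqrt{8k}\,\sigma n^{1/3}.$$
Let $V:=\|W_n\|^2/(10\sigma^2kn)$. For $u\ge1$, Lemma A.1 with $r^2=10\sigma^2knu$ yields
$$\mathbb P(V>u,\ \mathfrak A)\le e^{-1.5u\sqrt k}+e^{-\sqrt u\,n^{1/6}/8}\le e^{-1.5u\sqrt k}+\mathfrak Cu^{-9}n^{-3}.$$

Write $\Delta:=\Delta_k^{\hat v}$ and $\delta:=\delta_k^{\hat v}$. Both are independent of $V$ and $\mathfrak A$. Since $N_k\le\Delta\|W_n\|^2/n^2$, on $\mathfrak A$ we have $4N_k-p_k\le40\sigma^2k\Delta(V-\delta)/n$. Integrating the tail over $u\ge\delta$ gives
$$\mathbb E_Y\big[(4N_k-p_k)_+\mathbf 1_{\mathfrak A}\big]\le\frac{\mathfrak C\sigma^2}n\,k\Delta\big(e^{-1.5\delta\sqrt k}+n^{-3}\big)\le\frac{\mathfrak C\sigma^2}n\Big(ke^{-0.4\sqrt k}+\frac{\Delta_1^v}n\Big).$$
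The last step uses $\Delta\le(k+2)^\delta\le e^{1.1\delta\sqrt k}$ and (4.2). The sum over $k\le n$ is at most $\mathfrak C\sigma^2(1+\Delta_1^v)/n$.

Adding the three parts proves the claim, because $\sigma^2\le2\eta_Y$ and $\Delta_1^v\le\eta_U^2\Delta_{k_Y}^{v_U}$. ∎

**Proof of Proposition 4.3.** Write $\eta:=\eta_U$, $w:=U^{c-1}$ and $L:=\log U$. A bar denotes the average over the error sample.

*An envelope.* Put $\Phi:=w^2(1\vee|L|^{2\beta})$. With $\alpha:=2\beta/\gamma\le1/30$ we have
$$w^2|L|^{2\beta}=(w^2)^{1-\alpha}(w^2|L|^\gamma)^\alpha,$$
so Hölder's inequality gives $\mathbb E\Phi\le2\eta^2$. By Markov's inequality, both $w^2\le\eta^2m^{6/7}$ and $w^2|L|^\gamma\le\eta^2m^3$ hold with probability at least $1-2m^{-3}$. They imply $\Phi\le b:=\eta^2m^{13/14}$.

Let $\mathfrak B:=\{\bar\Phi\le6\eta^2\}$. As $e^x\le1+2x$ on $[0,1]$,
$$\mathbb P(\mathfrak B^c)\le2m^{-2}+e^{-6m\eta^2/b}\big(\mathbb E[e^{\Phi/b}\mathbf 1_{\{\Phi\le b\}}]\big)^m\le2m^{-2}+e^{-2m^{1/14}}\le\mathfrak Cm^{-2}.$$

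*A single function.* We use the self-normalisation of Bercu and Touati (2008). For real $x$ we have $e^{x-x^2/2}\le1+x+x^2/2$, since the derivative of $\log(1+x+x^2/2)-x+x^2/2$ has the sign of $x$. Let $\zeta$ be a real function of $U$ with $|\zeta|\le\varepsilon\sqrt\Phi$. It follows that
$$\mathbb E\exp\big(\theta(\zeta-\mathbb E\zeta)-\tfrac12\theta^2(\zeta^2+\mathbb E\zeta^2)\big)\le1.$$
Hence $\mathbb P(\bar\zeta-\mathbb E\zeta>y,\ \mathfrak B)\le\exp(-m\theta y+4m\theta^2\varepsilon^2\eta^2)$ for all $\theta,y>0$. Optimising in $\theta$ and separating real and imaginary parts, we obtain for complex $\zeta$ with $|\zeta|\le\varepsilon\sqrt\Phi$
$$\mathbb P\big(|\bar\zeta-\mathbb E\zeta|>8\varepsilon\eta\sqrt{x/m},\ \mathfrak B\big)\le4e^{-2x},\qquad x>0. \tag{A.1}$$

*All frequencies.* We use nested grids, as in Kolmogorov's continuity argument. By symmetry it suffices to consider $t\ge0$. Put $\kappa_t:=we^{2\pi\iota tL}$ and $t_l:=q^{-l}\lfloor q^lt\rfloor$. Define $\zeta_1:=\kappa_{t_1}$ and $\zeta_l:=\kappa_{t_l}-\kappa_{t_{l-1}}$ for $l\ge2$. From $|\sin x|\le|x|^\beta$ we get
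$$|\kappa_t-\kappa_s|\le2(\pi|t-s|)^\beta\sqrt\Phi.$$
Since $|t_l-t_{l-1}|\le q^{1-l}$ and $2(\pi/q)^\beta\le1/10$, this gives $|\zeta_l|\le10^{1-l}\sqrt\Phi$ for every $l\ge1$.

As $t$ ranges over $[j,j+1)$ for an integer $j\ge0$, there are at most $q^l$ different functions $\zeta_l$. Apply (A.1) to each of them with $x=l\log(qm(j+2))$. The exceptional probabilities sum to at most
$$\sum_{j\ge0}\sum_{l\ge1}4q^l\big(qm(j+2)\big)^{-2l}\le4m^{-2}.$$
By continuity, $\widehat M_U(t)-M_U(t)=\sum_l(\bar\zeta_l-\mathbb E\zeta_l)$. So on $\mathfrak B$, outside the exceptional events, we have for all $t\ge0$
$$\sqrt m\,|\widehat M_U(t)-M_U(t)|\le8\eta\sqrt{\log(qm(2+t))}\,\sum_{l\ge1}\sqrt l\,10^{1-l}.$$
The series is at most $100/81<10/8$, which proves the claim. ∎

## B Proof of Remark 4.6(2)

We show that Theorem 4.5 is false with $\Delta_{k_Y}^v$ in its third term, even with the larger factors of Remark 4.6(1). This example is not used in the proof of the theorem.

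Take $c=1$ and $v=1$, so that $\sigma^2=\hat\sigma^2=2$ and $k_n=n$. For $K\in\mathbb N$ and $0<\varepsilon\le1/2$ let
$$M_X(t)=(1-|t|/K)_+,\qquad M_U(t)=(1-\varepsilon)\big(1-|t|/(2K)\big)_++\varepsilon e^{-|t|/K}.$$
Thus $\log X$ has a Fejér density bounded by $K$, and $\log U$ is a mixture of a Fejér law and a Cauchy law. The assumptions of [BJS] hold with $\gamma=1/2$, $\eta_X=\eta_Y=K$ and a numerical $\eta_U$. Also $k_Y\le27K^2$, $B_K=0$, and $M_U\ge1/4$ on $I_K$. For fixed $n\ge K$, the printed bound is therefore at most $C(K)/n$ in the limit $m\to\infty$, with $C(K)$ independent of $\varepsilon$.

For a lower bound, note that $M_X=0$ outside $I_K$. For $n\ge3K$, (4.1) gives
$$\mathcal L\ge\|\widehat M_X^{\hat k}\|_v^2-\|\widehat M_X^{2K}\|_v^2\ge\int_{2K}^{3K}|\widehat M_Y|^2\hat v-p_{3K}.$$
On $[2K,3K]$ we have $v_U\ge\varepsilon^{-2}$, and $\Delta_{3K}^{v_U}=e^6\varepsilon^{-2}$. Suppose that $n>e^6\varepsilon^{-2}\ge3K+2$, and let $m\to\infty$. By Proposition 4.3, $\hat v\to v_U$ uniformly on $I_{3K}$ in probability. Consequently
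$$np_{3K}\to288e^6K\varepsilon^{-2}\delta,\qquad\text{where }\delta:=\frac{\log(e^6\varepsilon^{-2})}{\log(3K+2)}\ge1.$$

By the Cauchy–Schwarz inequality,
$$\int_{2K}^{3K}|\widehat M_Y|^2\ge K\Big(\frac1n\sum_i\phi_i\Big)^2,\qquad \phi_i:=\int_2^3\cos(2\pi Ks\log Y_i)\,ds.$$
The $\phi_i$ are i.i.d., bounded and centred. Their variance is $\frac12\int_2^3\!\int_2^3M_Y(K(s-s'))\,ds\,ds'\ge\frac1{12}$. Let $\mathcal N$ be standard normal. Fatou's lemma and the central limit theorem give
$$\liminf_{n\to\infty}\liminf_{m\to\infty}n\,\mathbb E\mathcal L\ge K\varepsilon^{-2}\,\mathbb E\big(\mathcal N^2/12-288e^6\delta\big)_+\ge K\varepsilon^{-2}e^{-C_0\delta}$$
for a numerical constant $C_0$. Fix $K$ with $\log(3K+2)\ge2C_0$. The right-hand side is then at least $Ke^{-3}/\varepsilon$, which exceeds $C(K)$ for small $\varepsilon$. ∎
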